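# Distributive laws between Com and an arbitrary operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bremner and Dotsenko showed by computer algebra that the only nontrivial inhomogeneous distributive laws between Com and Lie are those of the Livernet–Loday family. We replace Lie by an operad with any number of generators of arities at least two, and with relations of any degrees. We classify the operads that admit a nondegenerate law with Com. We then prove that every such law has a unique associative product, unless it belongs to the Livernet–Loday family. For skew-symmetric generators we classify the nondegenerate laws completely. No computer calculation is used.

## 1. Introduction

### 1.1 Setting

The ground field $k$ has characteristic zero. Operads have $Q(0)=0$, $Q(1)=k$ and finite-dimensional components. For an $\mathbb S$-module $N$ concentrated in arities $\ge2$, write $N=N^+\oplus N^-\oplus N^0$. Here $N^+$ consists of the totally symmetric elements, $N^-$ of the totally skew-symmetric ones, and $N^0$ is the sum of the other isotypic components.

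Let $Q$ be weight graded and generated by its weight one part $Y$. Following [BD, §3], an *inhomogeneous distributive law* between $\mathrm{Com}$ and $Q$, or briefly a *law for $Q$*, is a weight graded operad $O\supseteq Q$ with $O/(Y)\cong\mathrm{Com}$ such that the composition map
$$\eta:\mathrm{Com}\circ Q\longrightarrow O$$
is bijective. This map uses a section $\mathrm{Com}\to O$ of graded $\mathbb S$-modules, but its bijectivity does not depend on the section.

A *product* of $O$ is a commutative operation $\mu(a,b)=ab$ of weight one lifting the generator of $\mathrm{Com}$. Two products differ by an element of $Y(2)^+$. Bijectivity of $\eta$ gives, for each $y\in Y$, a unique expansion
$$y(ab,\mathbf d)=a\,Ty(b,\mathbf d)+b\,Ty(a,\mathbf d)+\sum_i d_i\,B_iy(a,b,\mathbf d\setminus d_i)+\theta_y(a,b,\mathbf d),\tag{1}$$
where $\mathbf d$ lists the remaining variables, $Ty,B_iy\in Y$, and $\theta_y\in Q$ has weight two.

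The linear map $T:Y\to Y$ does not depend on the product. We call the law *nondegenerate* if $T$ is invertible. At the other extreme, every $Q$ has the *trivial law*, with an associative product and $y(ab,\mathbf d)=0$.

The *Livernet–Loday law* $LL_q$ for $\mathrm{Lie}$, where $q\in k$, is given by
$$[ab,c]=a[b,c]+b[a,c],\qquad (ab)c-a(bc)=q[[a,c],b].$$
It is the Poisson operad for $q=0$ and a form of the associative operad otherwise [MR, DG].

### 1.2 Previously known results

* Bremner and Dotsenko [BD] proved that the laws for $\mathrm{Lie}$ are the trivial law and the $LL_q$. The homogeneous laws among $\mathrm{Com}$, $\mathrm{Lie}$ and $\mathrm{Ass}$ were classified by Bremner and Markl [BM].
* Dotsenko [D] proved that, for the free anticommutative operad, the law given by the Leibniz rule has no nontrivial inhomogeneous deformation.
* Schedler [S, §3] determined the operads with one binary generator and quadratic relations that are compatible with the Leibniz rule.
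* Kolesnikov, Makar-Limanov and Shestakov [KMS] showed that the only multiderivations in the free anticommutative operad are multiples of the bracket and of the Jacobiator.

In each of these results $Q$ has a single binary generator.

### 1.3 New results

Let $Y$ be any generating $\mathbb S$-submodule of an operad $Q$, in arities $\ge2$. For a $Q$-algebra $A$, extend each $y\in Y$ to $S(A)=\bigoplus_{n\ge1}S^nA$ as a *multiderivation*, that is, a derivation in each argument. Call $(Q,Y)$ *Leibniz* if $S(A)$ is a $Q$-algebra for every $A$.

It suffices to check this for free $A$. So the condition says exactly that the operad generated by $\mathrm{Com}$ and $Q$, subject to the Leibniz rule for $Y$, has underlying $\mathbb S$-module $\mathrm{Com}\circ Q$. We then call that operad the *Leibniz law*. Let $D\supseteq Y$ be the $\mathbb S$-module of all operations of $Q$ of arity $\ge2$ that act on every $S(A)$ as multiderivations.

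For $f\in Q(p+1)^\pm$ and $g\in Q(r+1)^\pm$, with the same sign, the *Schouten bracket* is $[\![f,g]\!]=f\triangleleft g-(\pm1)^{pr}g\triangleleft f$, where
$$f\triangleleft g=\sum_\tau\chi(\tau)\,f\big(g(x_{\tau(0)},\dots,x_{\tau(r)}),x_{\tau(r+1)},\dots,x_{\tau(p+r)}\big).$$
The sum is over $(r+1,p)$-shuffles, and $\chi$ is the trivial or the sign character respectively. This is a Lie bracket on symmetric operations, and a Lie superbracket on skew operations [NR, KM].

Conversely, suppose given the following data, finite-dimensional in each degree:

* a graded Lie algebra $\mathfrak k=\bigoplus_{p\ge1}\mathfrak k_p$;
* a graded Lie superalgebra $\mathfrak g=\bigoplus_{p\ge1}\mathfrak g_p$, where $\mathfrak g_p$ has the parity of $p$;
* an $\mathbb S$-module $M=M^0$.

Regard $\mathfrak k_p$ as symmetric and $\mathfrak g_p$ as skew operations of arity $p+1$. Let $\mathcal U(\mathfrak k,\mathfrak g,M)$ be the operad generated by $\mathfrak k\oplus\mathfrak g\oplus M$, with relations $[\![f,g]\!]=[f,g]$ for $f,g\in\mathfrak k$ and for $f,g\in\mathfrak g$.

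**Theorem 1.**

(a) *The operad $\mathcal U(\mathfrak k,\mathfrak g,M)$ with these generators is Leibniz, and the map $\mathfrak k\oplus\mathfrak g\oplus M\to D$ is bijective.*

(b) *If $(Q,Y)$ is Leibniz, then $\mathcal U(D^+,D^-,D^0)\to Q$ is an isomorphism.*

(c) *$(Q,Y)$ is Leibniz if and only if $Q$ can be defined by relations each of which is a linear combination of iterated Schouten brackets of elements of $Y^+$, or of elements of $Y^-$.*

In the remaining statements, $Q$ is weight graded and generated by its weight one part $Y$.

**Theorem 2.**

(a) *$Q$ admits a nondegenerate law if and only if $(Q,Y)$ is Leibniz.*

(b) *For a nondegenerate law $O$, exactly one of the following holds: either $O$ has a unique associative product, or $Q=\mathrm{Lie}$ and $O=LL_q$ with $q\ne0$.*

**Theorem 3.** *Suppose that all generators are skew: $Y=Y^-$.*

(a) *The nondegenerate laws are exactly the $LL_q$ and the Leibniz laws of the operads $Q=\mathcal U(0,\mathfrak g,0)$, with $Y\subseteq\mathfrak g$.*

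(b) *For any law $O$, put $Y_0=\ker T$. Then $O/(Y_0)$ is a nondegenerate law for $Q/(Y_0)$. The product of $O$ is associative unless $O/(Y_0)=LL_q$ with $q\ne0$.*

**Corollary 4.** *Let $Q$ be the operad of any variety of anticommutative algebras in which the Engel identity $[[[y,x],x],x]=0$ fails. Apart from the trivial law, the laws for $Q$ are the $LL_q$ if $Q=\mathrm{Lie}$, and the Leibniz law if $Q$ is free. For every other such $Q$ there are none.*

The corollary contains the main theorems of [BD] and [D]. It also settles, for example, Malcev, binary Lie and metabelian Lie algebras.

Theorem 1 explains why [BD] found the existence of a nontrivial law so exceptional. Only two nonzero graded Lie superalgebras are generated by one element of degree one, and they give $\mathrm{Lie}$ and the free anticommutative operad. For two brackets, every graded Lie superalgebra on two generators of degree one gives a law. The abelian one gives pairs of compatible Poisson brackets.

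We do not classify all degenerate laws, nor the terms $\theta_y$ when non-skew generators are present.

## 2. Proof of Theorem 1

The *defect* of an operation $f$ in its first argument is $f(zz',\dots)-zf(z',\dots)-z'f(z,\dots)$, and similarly for the other arguments. For a Leibniz operad, $f\in D$ if and only if all its defects vanish in $\mathrm{Com}\circ Q$.

The use of primitive elements, and of moving a distinguished variable, follows [KMS] in the free anticommutative case. Lemma 5 is what allows arbitrary relations.

### 2.1 Schouten brackets

Write $f_I$ for the operator $z\mapsto f(z,x_I)$, with the indices of $I$ in increasing order. Sorting terms by the position of $x_0$ gives
$$[\![f,g]\!](x_0,\dots,x_{p+r})=\sum_{J\sqcup I=\{1,\dots,p+r\}}\chi(J,I)\,[f_I,g_J]\,x_0+\cdots.\tag{2}$$
Here $|I|=p$, and $(J,I)$ is the permutation listing $J$ and then $I$. The omitted terms have the form $\pm f(x_0,g(\dots),\dots)$ or $\pm g(x_0,f(\dots),\dots)$.

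A commutator of derivations is a derivation. Hence the Schouten bracket of two multiderivations is a derivation in $x_0$, and by (skew-)symmetry in every variable. In particular $D^+$ and $D^-$ are closed under brackets.

A multiderivation of $S(A)$ that vanishes on $A$ is zero. This proves that $\mathcal U(\mathfrak k,\mathfrak g,M)$ is Leibniz, and it proves the "if" part of (c).

### 2.2 The symbol of a multiderivation

Let $(Q,Y)$ be Leibniz. For a $Q$-algebra $A$, let $U(A)$ be its associative enveloping algebra. Thus $U(A)z$ is the part of degree one in $z$ of the algebra obtained by freely adjoining $z$ to $A$. The algebra $U(A)$ is generated by the *letters* $y(-,a_1,\dots,a_p)$, with $y\in Y$ and $a_i\in A$.

Adjoin two variables $z,z'$ and pass to the symmetric algebra. It is a $Q$-algebra, so $U(A)$ acts on it. On the subspace $U(A)z\cdot U(A)z'\cong U(A)\otimes U(A)$, a letter $\ell$ acts as $\ell\otimes1+1\otimes\ell$. Therefore $U(A)$ is a bialgebra in which the letters are primitive. Its counit is the action on $kz$ with zero operations.

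By the Cartier–Milnor–Moore theorem [MM], a bialgebra generated by primitive elements is the enveloping algebra of the Lie algebra they generate, and that Lie algebra contains all primitive elements. Denote it here by $\mathfrak h(A)$. It contains $f(-,a_1,\dots,a_n)$ for each $f\in D$. For any Lie subalgebra $\mathfrak s\subseteq\mathfrak h(A)$, the Poincaré–Birkhoff–Witt theorem gives
$$\mathfrak h(A)\cap U(A)\mathfrak s=\mathfrak s.\tag{3}$$

Let $V$ be the algebra with basis $x_1,\dots,x_n$ and zero operations. Let $H\subseteq\mathfrak h(V)$ be the part of degree one in every $x_i$. The *symbol* of $f\in D(n+1)$ is
$$\sigma(f)=f(-,x_1,\dots,x_n)\in H.$$

**Lemma 5.** *The map $\sigma$ is injective.*

*Proof.* Let $A_j$ be the free $Q$-algebra on $x_0,\dots,x_n$, modulo the ideal generated by all values of generators on variables from $\{x_1,\dots,x_j\}$. Then $A_0$ is free, and $\sigma(f)=0$ means that $f(x_0,\dots,x_n)=0$ in $A_n$. We show that vanishing in $A_j$ implies vanishing in $A_{j-1}$.

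The algebra $A_{j-1}$ is obtained by freely adjoining $x_j$ to an algebra $A$ generated by the other variables. Since $f$ is a derivation in $x_j$, we have $f=ux_j$ with $u\in\mathfrak h(A)$.

Let $\mathfrak s$ be the Lie subalgebra generated by the letters whose arguments are among $x_1,\dots,x_{j-1}$. The part of $\ker(A_{j-1}\to A_j)$ of degree one in $x_j$ is $U(A)\mathfrak s\,x_j$. So if $f$ vanishes in $A_j$, then $u\in\mathfrak s$ by (3). But $u$ has degree one in $x_0$, whereas $\mathfrak s$ has degree zero. Hence $u=0$. ∎

Consider a multilinear Lie monomial in letters. Let $\phi_i$ modify the letter containing $x_i$ by interchanging $x_i$ with the empty slot.

**Lemma 6.** *This defines a linear involution $\phi_i$ of $H$, and $\sigma((0\,i)f)=\phi_i\sigma(f)$ for $f\in D(n+1)$.*

*Proof.* In the free algebra on $x_0,\dots,x_n$, factor out the ideal generated by the values of generators on all lists of variables that omit $x_0$ or omit $x_i$. Let $W$ be the multilinear part of the quotient. The transposition $(0\,i)$ acts on $W$.

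The space $W$ is also the multilinear part of $(U(V)/U(V)\mathfrak s)x_0$, where $\mathfrak s$ is generated by the letters not containing $x_i$. By (3), the map $H\to W$, $u\mapsto ux_0$, is injective.

By antisymmetry and the Jacobi identity, every Lie monomial is a combination of monomials $[\ell_r,[\dots,[\ell_2,\ell_1]]]$ in the same letters, with $x_i$ in $\ell_1$. Such a monomial maps to $\ell_r\cdots\ell_1x_0$. Thus $(0\,i)$ restricts to $\phi_i$ on $H$. Finally, $\sigma(f)$ maps to the class of $f$. ∎

### 2.3 Proof of (a)

Let $Q=\mathcal U(\mathfrak k,\mathfrak g,M)$. The defining relations of $U(V)$ are obtained by putting the empty slot into the relations of $Q$. The omitted terms of (2) vanish on $V$. So, apart from multilinearity and equivariance of letters, these relations are
$$[f,g]_{I\cup J}=\sum\chi(J,I)[f_I,g_J]\qquad(f,g\in\mathfrak k\ \text{ or }\ f,g\in\mathfrak g).\tag{4}$$

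*Injectivity.* The three summands have different isotypic types, so we treat them separately. For $M$, use the projection of $Q$ onto the free operad on $M$.

For $\mathfrak g$, consider the ordinary Lie algebra $\bigoplus_p\mathfrak g_p\otimes\Lambda^pV$ with bracket $[f\otimes v,g\otimes w]=[f,g]\otimes wv$. Send each $\mathfrak g$-letter $f(-,v_1,\dots,v_p)$ to $p!\,f\otimes v_1\cdots v_p$, and the other letters to zero. This respects (4), and it shows that $\sigma(f)\ne0$ for $0\ne f\in\mathfrak g_n$. For $\mathfrak k$, use $S^pV$ in the same way.

*Surjectivity.* Define the *type* of a multilinear monomial to consist of three items: the set of variables in $\mathfrak k$-letters, the set of variables in $\mathfrak g$-letters, and the partition of the remaining variables into the argument sets of the $M$-letters. We call these last sets $M$-blocks. The relations (4) preserve types, so $H=\bigoplus_\tau H_\tau$.

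Each $\phi_i$ preserves $H_\tau$. It acts as $+1$ if $x_i$ is in a $\mathfrak k$-letter, and as $-1$ if $x_i$ is in a $\mathfrak g$-letter. Moreover, $\phi_i$ and $\phi_j$ commute on $H_\tau$ unless $i,j$ lie in the same $M$-block.

Let $f\in D(n+1)$ and write $\sigma(f)=\sum u_\tau$. Since $(0\,i)(0\,j)(0\,i)=(0\,j)(0\,i)(0\,j)$, Lemma 6 gives $\phi_i\phi_j\phi_iu_\tau=\phi_j\phi_i\phi_ju_\tau$. Therefore
$$\phi_iu_\tau=\phi_ju_\tau\quad\text{unless $i,j$ lie in the same $M$-block.}\tag{5}$$

Suppose $\tau$ has an $M$-block $I$ and there is an index $j\notin I$. The $\phi_i$ with $i\in I$ generate an action of the symmetric group of $I\cup\{0\}$. It makes $H_\tau$ a quotient of a sum of copies of $M(|I|+1)$. By (5), the vectors $(1\pm\phi_j)u_\tau$ transform by the trivial and the sign character. Neither character occurs in $M$, so $u_\tau=0$. By (5), we also have $u_\tau=0$ if $\tau$ involves both $\mathfrak k$-letters and $\mathfrak g$-letters.

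After subtracting an element of $M$ from $f$, we may therefore assume $\sigma(f)=u_++u_-$, where $u_+$ involves only $\mathfrak k$-letters and $u_-$ only $\mathfrak g$-letters. Put $f_\pm=\frac12(f\pm(0\,1)f)$. By Lemmas 5 and 6, $\sigma(f_\pm)=u_\pm$ and $(0\,i)f_\pm=\pm f_\pm$ for all $i$. So $f_+$ is symmetric and $f_-$ is skew.

In particular, $u_+$ equals its own symmetrization in $x_1,\dots,x_n$. By (4) and induction on length, the symmetrization of a Lie monomial in $\mathfrak k$-letters is a scalar multiple of the symbol of the corresponding Lie monomial in $\mathfrak k$. Thus $u_+\in\sigma(\mathfrak k_n)$, and Lemma 5 gives $f_+\in\mathfrak k_n$. Antisymmetrization gives $f_-\in\mathfrak g_n$ in the same way. ∎

### 2.4 Proof of (b) and (c)

The map $\psi:\mathcal U(D^+,D^-,D^0)\to Q$ is surjective. Suppose $f\ne0$ is an element of its kernel of least arity.

Each defect of $f$ is a sum of products of two operations of smaller arity, and $\psi$ is injective in those arities. The defects of $\psi(f)=0$ vanish, so those of $f$ vanish too. By (a), $f$ lies in the space of generators $D$. But $\psi$ is injective on that space, a contradiction. This proves (b).

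By (b), the space of indecomposables of $Q$ is
$$D^+/[\![D^+,D^+]\!]\ \oplus\ D^-/[\![D^-,D^-]\!]\ \oplus\ D^0.$$
The submodule $Y\subseteq D$ maps onto it. So $Y^0=D^0$, and $Y^\pm$ generates the positively graded Lie (super)algebra $D^\pm$. Presentations of $D^\pm$ on these generators give the presentation required in (c). ∎

## 3. First constraints on a law

Fix a law $O$ and a product, with associator $\omega(a,b,c)=(ab)c-a(bc)$. By commutativity, $\omega$ is skew in $a,c$ and has zero cyclic sum. Like every associator, it satisfies
$$a\,\omega(b,c,d)-\omega(ab,c,d)+\omega(a,bc,d)-\omega(a,b,cd)+\omega(a,b,c)\,d=0.\tag{6}$$

Let $O^{\ge j}$ be spanned by the tree monomials in $\mu$ and $Y$ with at least $j$ vertices from $Y$. In the associated graded operad $\operatorname{gr}O$, the product is associative and (1) holds without $\theta_y$. These rules move all products to the root, so $\mathrm{Com}\circ Q\to\operatorname{gr}O$ is onto. By dimension it is bijective.

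An element of $\operatorname{gr}O$ thus has *components* indexed by the set partitions of its variables. We will use the following observation twice.

$(*)$ *Suppose an element is symmetric in $a,b,c$, and each of its components has exactly two blocks, separating $a$ from $b$. Then it is zero.* Indeed, two blocks cannot separate all three pairs.

**Lemma 7.** *We have $T^2=T$. If $O$ is nondegenerate or $Y=Y^-$, then all $B_i$ vanish and $\omega\in Q(3)$.*

*Proof.* Compare the components $a\mathbf d\,|\,b\,|\,c$ of $y((ab)c,\mathbf d)=y(a(bc),\mathbf d)$ in $\operatorname{gr}O$. This gives $T^2y=Ty$.

If $Y=Y^-$, then $B_iy$ is both symmetric and skew in $a,b$, so it vanishes.

If $O$ is nondegenerate, then $T=1$. As in [D], expand $y(ab,cd,\mathbf e)$ in two ways. Its component $ab\mathbf e\,|\,c\,|\,d$ is $B_1y$ if we start with the first argument, and $2B_1y$ if we start with the second. Hence $B_1=0$, and likewise every $B_i=0$.

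In both cases $T$ commutes with permutations. Modulo $Q(3)$, skew-symmetry gives
$$\omega(a,b,c)\equiv e(a,b)c-e(c,b)a+e'(a,c)b,\qquad e,e'\in Y(2).$$
The component $ad\,|\,b\,|\,c$ of (6) gives $e'=2Te'$, so $e'=0$ because $T$ is idempotent. The component $ab\,|\,c\,|\,d$ gives $Te=0$, so $e=0$ if $T=1$. If instead $e$ is skew, the cyclic sum gives $2\sum_{\rm cyc}e(a,b)c=0$, and again $e=0$. ∎

*Remark.* The expression $[a,b]c+[b,c]a+2[a,c]b$ has both symmetries of an associator, but it is missing from the candidate relations in the arXiv versions of [BD] and [D]. Lemma 7 excludes it. Our proofs do not use the theorems of those papers.

**Proof of Theorem 2(a).** If $O$ is nondegenerate, Lemma 7 shows that the Leibniz rule holds in $\operatorname{gr}O=\mathrm{Com}\circ Q$. So $(Q,Y)$ is Leibniz. Conversely, a Leibniz law is nondegenerate. ∎

For $y\in Y$, parameters $\mathbf d$ and a multilinear operation $F$, define
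$$(L_{y,\mathbf d}F)(a_1,\dots,a_m)=y(F(a_1,\dots,a_m),\mathbf d)-\sum_iF(a_1,\dots,y(a_i,\mathbf d),\dots,a_m).$$
The operation $F$ may depend on further parameters, which are left untouched. For binary operations put
$$\{F,G\}(a,b,c)=F(G(a,b),c)+G(F(a,b),c)-F(a,G(b,c))-G(a,F(b,c)).$$
Then $L_{y,\mathbf d}$ is a derivation of this pairing, and $\{\mu,\mu\}=2\omega$. In a nondegenerate law, (1) reads $L_{y,\mathbf d}\mu=\theta_y(-,-,\mathbf d)$. Hence
$$L_{y,\mathbf d}\,\omega=\{\theta_y(-,-,\mathbf d),\mu\}.\tag{7}$$

**Lemma 8.** *In a nondegenerate law, $\theta_y(a,b,\mathbf d)$ is a sum of terms*
$$\big(L_{y',\mathbf d'}\,y''(-,-,\mathbf d'')\big)(a,b)\qquad\text{and}\qquad y''(a,b,y'(\mathbf d'),\mathbf d''),$$
*where $\mathbf d=\mathbf d'\sqcup\mathbf d''$, $y',y''\in Y$, and $y''$ is symmetric in its first two arguments. In particular, $\theta_y=0$ if all generators of arity at most that of $y$ are skew.*

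*Proof.* Let $\partial(a,b;c)$ be the defect of $\theta_y(ab,c,\mathbf d)$ in its first argument. The right side of (7) equals $\partial(a,b;c)-\partial(b,c;a)$, and the left side lies in $O^{\ge3}$. So the class of $\partial$ in $O^{\ge2}/O^{\ge3}$ is symmetric in $a,b,c$. It vanishes by $(*)$. Thus $\theta_y$ is a derivation in $a$ and $b$ in $\operatorname{gr}O$.

Represent $\theta_y$ by a combination of two-vertex trees that is symmetric in $a,b$. The displayed terms are symmetric in $a,b$ and are derivations in both. By subtracting such terms, we can remove all trees in which $a$ and $b$ are attached to the same vertex.

The remainder is $\sum\ell'\ell\,a$, with $b$ in the letter $\ell'$, plus its image under $a\leftrightarrow b$. Its defect in $a$ is $\sum(\ell z\cdot\ell'z'+\ell z'\cdot\ell'z)$, and this must vanish. The components in which $b$ and $z'$ share a block give $\sum\ell'\otimes\ell=0$. So the remainder is zero. ∎

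## 4. Proof of Theorem 2(b)

Let $O$ be nondegenerate. Theorem 1 and the weight grading give two facts.

* **(F1)** The defining relations of $Q$ are combinations of iterated Schouten brackets of length at least two. So an action of $Y$ on a vector space in which $[\![Y^+,Y^+]\!]$ and $[\![Y^-,Y^-]\!]$ vanish is a $Q$-algebra.
* **(F2)** The weight two part of $D$ is $[\![Y^+,Y^+]\!]\oplus[\![Y^-,Y^-]\!]$.

Put $E=Y(2)$ and $\bar e(a,b)=e(b,a)$. The bar also denotes the dual involution of $E^*$.

### Step 1. Evaluation on constant tensors

Choose $\alpha_{ij}\in E^*$ for $i\ne j$, with $\alpha_{ji}=\bar\alpha_{ij}$. On a polynomial ring, let $e\in E$ act by
$$e(u,v)=\sum_{i\ne j}\alpha_{ij}(e)\,(x_i\partial_iu)(x_j\partial_jv),$$
and let the generators of higher arity act as zero. The derivations $x_i\partial_i$ commute and the coefficients are constant, so the Schouten brackets vanish. By (F1) we obtain an algebra over $\operatorname{gr}O$.

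Each operation $f$ of $\operatorname{gr}O$ therefore defines a polynomial $\hat f$ in the $\alpha_{ij}$, by $f(x_1,\dots,x_n)=\hat f\,x_1\cdots x_n$. We index the $\alpha_{ij}$ by the names of the variables. For example, $e'(e(a,b),c)$ gives $\alpha_{ab}(e)\,(\alpha_{ac}+\alpha_{bc})(e')$.

For $f\in Q(3)$ of weight two, $\hat f$ is a sum of three bilinear forms, one for each pair among $\alpha_{ab},\alpha_{ac},\alpha_{bc}$. The example shows that these forms are the coefficient tensors of the three defects of $f$. Thus $\hat f=0$ if and only if $f\in D$.

The associator has zero symmetrization and zero antisymmetrization. By (F2), it follows that
$$\hat\omega=0\ \Longrightarrow\ \omega=0.\tag{8}$$

By skew-symmetry, $\hat\omega=\kappa(\alpha_{ab},\alpha_{ac})+\nu(\alpha_{ba},\alpha_{bc})-\kappa(\alpha_{cb},\alpha_{ca})$ for some bilinear forms $\kappa,\nu$. In (6) everything except the defects cancels, leaving
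$$\kappa(\alpha_{ac},\alpha_{bd})+\kappa(\alpha_{bc},\alpha_{ad})=\nu(\alpha_{ba},\alpha_{cd})+\nu(\alpha_{ca},\alpha_{bd})+\kappa(\alpha_{cb},\alpha_{da})+\kappa(\alpha_{db},\alpha_{ca}).$$
Comparing the three pairings of $a,b,c,d$ shows that $\nu=0$ and that $\kappa$ is symmetric and bar-invariant. Hence
$$\hat\omega=\kappa(\alpha_{ab}-\alpha_{bc},\alpha_{ac}).\tag{9}$$
In particular, $\omega$ has no defect in its middle argument.

### Step 2. A multiplication on $E^*$

By Lemma 8, we can choose a linear map $e\mapsto\sum e'\otimes e''$ from $E$ to $E\otimes E^+$ such that $\theta_e(-,-,c)=\sum L_{e',c}\,e''$. Define
$$\Theta(\alpha,\beta)(e)=\sum\alpha(e')\beta(e''),\qquad \alpha\beta=\Theta(\alpha,\beta)+\Theta(\beta,\alpha).$$
Direct substitution gives $\hat\theta_e=-(\alpha_{ac}\alpha_{bc})(e)$.

Expand $e(ab,cd)$ in two ways modulo $O^{\ge3}$. This shows that $\theta_e(a,b,cd)$ and $\theta_{\bar e}(c,d,ab)$ have equal defects in their last arguments. Thus
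$$(\alpha_{ac}\alpha_{bd}+\alpha_{ad}\alpha_{bc})(e)=(\alpha_{ca}\alpha_{db}+\alpha_{cb}\alpha_{da})(\bar e),$$
and so $\overline{\alpha\beta}=\bar\alpha\bar\beta$.

For $g\in E^+$, put $K_g=\{g,\mu\}$. By (1), $K_g(a,b,c)=\theta_g(a,b,c)-\theta_g(b,c,a)$, which lies in $Q$. Its polynomial has the shape (9), with $\kappa$ replaced by the form $(\alpha,\beta)\mapsto(\alpha\beta)(g)$.

The associator of the product $\mu+g$ is $\omega+K_g+\frac12\{g,g\}$. Its form is therefore
$$\kappa(\alpha,\beta)+(\alpha\beta)(g)+\alpha(g)\beta(g).\tag{10}$$

### Step 3. A commutative associative algebra

Since $L_{e',d}$ is a derivation of the pairing, (7) becomes
$$L_{e,d}\,\omega=\sum\Big(L_{e',d}K_{e''}-\{e'',\theta_{e'}(-,-,d)\}\Big).\tag{11}$$
All terms lie in $Q$, so we may evaluate this identity as in Step 1. Take
$$\alpha_{ad}=\alpha,\quad\alpha_{bd}=\beta,\quad\alpha_{cd}=\gamma,\quad\alpha_{ab}=\delta,\quad\alpha_{ac}=\alpha_{bc}=0.$$
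By (9), the left side evaluates to
$$-\alpha(e)\,\kappa(\bar\delta+\beta,\gamma)-\gamma(e)\,\kappa(\delta-\beta,\alpha).$$
The same formula applies to $L_{e',d}K_{e''}$, with $e'$ in place of $e$ and the form of $K_{e''}$ in place of $\kappa$. The pairing $\{e'',\theta_{e'}(-,-,d)\}$ evaluates to
$$-(\alpha\beta)(e')\,\gamma(e'')-(\alpha\gamma)(e')\,\delta(e'')+(\beta\gamma)(e')\,\alpha(e'').$$
Taking $\delta=0$, and separately $\beta=0$, we obtain from (11)
$$\kappa(\beta,\gamma)\alpha-\kappa(\alpha,\beta)\gamma=\alpha(\beta\gamma)-(\alpha\beta)\gamma,\tag{12}$$
$$\kappa(\bar\delta,\gamma)\alpha+\kappa(\delta,\alpha)\gamma=\Theta(\alpha,\bar\delta\gamma)+\Theta(\gamma,\delta\alpha)-\Theta(\alpha\gamma,\delta).\tag{13}$$

Let $C=k1\oplus E^*$ be the unital commutative algebra with
$$\alpha*\beta=\alpha\beta-\kappa(\alpha,\beta)1.$$
By (12), its associator $t$ takes values in $k1$. Identity (6) for $C$ then gives $t(\beta,\gamma,\delta)\alpha+t(\alpha,\beta,\gamma)\delta=0$ for all $\alpha,\beta,\gamma,\delta\in E^*$. If $\dim E\ge2$, choosing $\delta$ independent of $\alpha$ shows that $t=0$. If $\dim E\le1$, then $t=0$ by commutativity. So $C$ is associative.

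The bar is an automorphism of $C$. Let $C^\pm$ be its eigenspaces. For $\alpha,\beta\in C^-$ we have $\alpha\beta=0$, because each $e''$ is symmetric. Hence $C^-*C^-\subseteq k1$. There are two cases.

### Step 4. The case $C^-*C^-=0$

Extend scalars to the algebraic closure of $k$, and choose a unital algebra homomorphism $\xi$ from $C$ to the ground field. It kills $C^-$, so $g=-\xi|_{E^*}$ belongs to $E^+$. For this $g$, the form (10) equals $\xi(\alpha)\xi(\beta)-\xi(\alpha*\beta)=0$. By (8), the product $\mu+g$ is associative.

For uniqueness, suppose that $\mu$ and $\mu+g$ are both associative, with $g\ne0$. Then $\kappa=0$, so $E^*$ is an associative algebra by (12). By (10), $-g$ is a nonzero multiplicative functional on its bar-invariant subalgebra. This finite-dimensional subalgebra is therefore not nilpotent, and it contains an idempotent $\varepsilon\ne0$. Putting $\alpha=\gamma=\delta=\varepsilon$ in (13) gives
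$$0=\Theta(\varepsilon,\varepsilon)=\tfrac12\varepsilon,$$
a contradiction.

Thus there is exactly one associative product over the algebraic closure. It is Galois invariant, so it is defined over $k$.

### Step 5. The case $C^-*C^-\ne0$

Now $C^-$ contains a unit $\alpha$. Hence $C^+=\alpha*C^-=k1$ and $C^-=k\alpha$. So $E$ is spanned by one skew bracket $\pi=[-,-]$, and $\theta_\pi=0$ by Lemma 8. By (9) and (F2),
$$\omega(a,b,c)=q[[a,c],b]+\text{a multiple of the Jacobiator},\qquad q\ne0.\tag{14}$$

We claim that there are no other generators. Otherwise, let $n\ge3$ be minimal with $Y(n)\ne0$.

*Suppose first that $Y(n)$ is skew.* Take $0\ne y\in Y(n)$. By Lemma 8, $y$ is a multiderivation of the product. Expanding $y(aa,cc,\mathbf e)$ in two ways gives
$$\omega(a,y(a,c,\mathbf e),c)=0.$$
This is an identity of $Q$, so it holds in $S(A)$ for a free $Q$-algebra $A$. Substitute $zz'$ for the last variable of $\mathbf e$. Since $\omega$ is a derivation in its middle argument, we get
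$$\omega(a,z,c)\,y(a,c,\dots,z')+\omega(a,z',c)\,y(a,c,\dots,z)=0.$$
The four factors are nonzero elements of $A$, and any two of them differ in weight or in multidegree. So they are linearly independent, and the equation is impossible in $S^2A$.

*Suppose next that $N=Y(n)^+\oplus Y(n)^0$ is nonzero.* Choose $y\in N$ and $\lambda\in N^*$ with $\lambda(y)=1$. Let $A$ be the direct sum of the free Lie algebra on $a,b,c,z$ and a centre with basis $d_1,\dots,d_{n-1}$. Fix a homogeneous basis of $A$ containing these generators.

Let each $w\in N$ act by $w(a,\mathbf d)=\lambda(w)z$, by the values that equivariance forces on permutations of this list, and by zero on all other lists of basis elements. Let $Y(n)^-$ and the generators of higher arity act as zero. All composites of two operations from $N$ vanish, so $A$ is a $Q$-algebra by (F1).

The map $\eta$ is an isomorphism of right $Q$-modules. So the enveloping $O$-algebra $O\circ_QA$ is isomorphic to $S(A)$ as a vector space. In particular it contains $A$, and it is generated by $A$ under the product. Each $[-,d_i]$ is a derivation of the product and kills $A$, so it vanishes on this algebra.

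Apply Lemma 8 to $y$. By minimality of $n$, one of $y',y''$ is binary in each term. It must be $y'$, since $y''$ is symmetric in two arguments. So every term involves some $[-,d_i]$, and $\theta_y(-,-,\mathbf d)=0$ on our algebra.

Consequently $y(-,\mathbf d)$ is a derivation of the product, and hence of $\omega$. It sends $a$ to $z$ and kills $b$, $c$ and $[[a,c],b]$. By (14), this gives $q[[z,c],b]=0$, which is false. The claim follows.

Thus $Q$ is generated by $\pi$. A Lie superalgebra generated by one odd element $\pi$ is spanned by $\pi$ and $[\pi,\pi]$. By Theorem 1, $Q$ is therefore free or equal to $\mathrm{Lie}$.

By (7), $L_{\pi,d}\omega=0$. This is impossible if $Q$ is free, since the terms with $d$ attached to the root sum to $[\omega(a,b,c),d]\ne0$. So $Q=\mathrm{Lie}$, and $O$ satisfies the relations of $LL_q$. The two operads have the same dimensions, so $O=LL_q$.

Finally, $LL_q$ has only one product, and for $q\ne0$ it is not associative. The two alternatives of the theorem are therefore exclusive. ∎

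## 5. Skew generators

**Proof of Theorem 3(a).** The product is unique because $Y(2)^+=0$. By Lemmas 7 and 8, every generator is a multiderivation of it. By Theorem 2(b), either $O=LL_q$ or the product is associative. In the second case $O$ is the Leibniz law, and Theorem 1 identifies $Q$. Conversely, all the listed laws are nondegenerate. ∎

**Proof of Theorem 3(b).** By Lemma 7, $Y=Y_0\oplus Y_1$ with $T=1$ on $Y_1$. Also $B_i=0$ and $\omega\in Q(3)$. Let $\mathcal J$ be the ideal of $Q$ generated by $Y_0$.

For $f\in Q(n)$, define $T_if\in Q(n)$ as the component $x_1\cdots x_n\,|\,z$ of $f(x_1,\dots,x_iz,\dots,x_n)$ in $\operatorname{gr}O$. On a tree monomial, $T_i$ applies $T$ at every vertex between leaf $i$ and the root. So the $T_i$ commute. Their product $\rho=T_1\cdots T_n$ kills the monomials with a $Y_0$-vertex and fixes the monomials in $Y_1$. Hence $\ker\rho=\mathcal J$.

For $y\in Y_0$, relation (1) gives
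$$\theta_y(ab,c,\mathbf d)-\theta_y(a,bc,\mathbf d)=y(\omega(a,b,c),\mathbf d)\in O^{\ge3}.$$
By $(*)$, the class of $\theta_y(ab,c,\mathbf d)$ in $O^{\ge2}/O^{\ge3}$ is zero. So $T_1\theta_y=0$, and therefore $\theta_y\in\mathcal J$.

Now rewrite a monomial containing a $Y_0$-vertex into normal form, using (1) and the associator relation. The process terminates, because each correction term has more $Y$-vertices. By the preceding paragraph, every resulting term still contains a $Y_0$-vertex. So $\eta$ identifies the ideal $(Y_0)$ of $O$ with the span of the products having a factor in $\mathcal J$. Thus
$$O/(Y_0)\cong\mathrm{Com}\circ(Q/\mathcal J)$$
is a nondegenerate law.

Finally, the components $a\,|\,bcd$, $b\,|\,acd$ and $d\,|\,abc$ of (6) give $\omega=T_1\omega$, $T_1\omega=T_2\omega$ and $\omega=T_3\omega$. Hence $\rho\omega=\omega$. If the product of $O/(Y_0)$ is associative, then $\omega\in\mathcal J=\ker\rho$, and so $\omega=0$. Part (a) completes the proof. ∎

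**Proof of Corollary 4.** Here $T$ is $0$ or $1$. If $T=1$, apply Theorem 3(a), noting as in Step 5 that $Q$ is free or equal to $\mathrm{Lie}$.

If $T=0$, the product is associative by Theorem 3(b). Symmetry in $a,b$ forces
$$[ab,c]=s\big([[a,c],b]+[[b,c],a]\big)$$
for some $s\in k$. It follows that $[xx,x]=0$ and $[w,xx]=2s[[w,x],x]$. Therefore
$$[(yx)x,x]=s^2[[[y,x],x],x],\qquad [y(xx),x]=2s^2[[[y,x],x],x].$$
The left sides are equal and the Engel identity fails, so $s=0$. The law is trivial. ∎
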